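# A short proof of the joint hydrodynamic and Newtonian limit of the relativistic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xiao justified the Hilbert expansion of the relativistic Boltzmann equation uniformly in the speed of light $c$. They deduced convergence to the classical Euler equations at the rate $\varepsilon+c^{-3/2}$, with no relation between $c$ and the Knudsen number $\varepsilon$. We give a short proof of both results. It needs no Bessel asymptotics, no boosts to the fluid frame, no closed formula for the linearized kernel and no double Duhamel expansion. It also gives the rate $\varepsilon+c^{-2}$, which is optimal in $c$.

## 1. Introduction

### 1.1 Setting

The rest mass and Boltzmann's constant equal 1. For $1\le c\le\infty$ and $p\in\mathbb R^3$ put
$$\kappa=c^{-2},\qquad \gamma_p=\sqrt{1+\kappa|p|^2},\qquad E(p)=\frac{|p|^2}{1+\gamma_p},\qquad v(p)=\nabla E=\frac p{\gamma_p},$$
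$$\psi=(1,p,E),\qquad \omega=1+|v|,\qquad \langle p\rangle=\sqrt{1+|p|^2},\qquad D=\partial_t+v\cdot\nabla_x .$$
Thus $p^0=c\gamma_p=c+E/c$, and $\kappa=0$ is the Newtonian case. Define the collision measure
$$d\pi=d\pi_p\,dp=W\,\delta(p+q-p'-q')\,\delta\big(E(p)+E(q)-E(p')-E(q')\big)\,dq\,dp'\,dq'\,dp,$$
$$W=\frac{1+\gamma_p\gamma_q-\kappa\, p\cdot q}{\gamma_p\gamma_q\gamma_{p'}\gamma_{q'}}\in(0,2].$$
The Boltzmann equation for hard balls, with $x\in\mathbb R^3$, is
$$DF=\frac1\varepsilon Q(F,F),\qquad Q(F,G)(p)=\int\Big[F(p')G(q')-\frac{F(p)G(q)+G(p)F(q)}2\Big]d\pi_p. \tag{1.1}$$
This is the equation of [WX]: substitute $p^0=c+E/c$ and $s=2c^2(1+\gamma_p\gamma_q-\kappa p\cdot q)$ in its kernel $cs\,\delta^{(4)}/(2p^0q^0p'^0q'^0)$.

The measure $\pi$ is invariant under $p\leftrightarrow q$, under $p'\leftrightarrow q'$ and under $(p,q)\leftrightarrow(p',q')$. Hence $Q$ is symmetric and $\int\psi\,Q\,dp=0$. Integrating out $p',q'$ gives $\sigma(p,q)\,dp\,dq$, where $\sigma$ is the usual Møller factor [St2]:
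$$\sigma(p,q)=2\pi\sqrt{|v(p)-v(q)|^2-\kappa|v(p)\times v(q)|^2}. \tag{1.2}$$

Let $Z(\theta)=\int e^{-E/\theta}dp$. The Maxwellian with density $n$, four-velocity $(c\gamma_u,u)$ and temperature $\theta$, its pressure, and its entropy are
$$M=\frac n{Z(\theta)}\exp\frac{u\cdot p-E(u)-\gamma_uE(p)}\theta,\qquad P=n\theta,\qquad S=1+\log\frac Zn+\frac{\theta Z'}Z. \tag{1.3}$$
For $\kappa>0$ these are the formulas of [WX], because $Z=4\pi c^3e^\zeta K_2(\zeta)/\zeta$ and $\theta Z'/Z=3-\zeta+\zeta K_1(\zeta)/K_2(\zeta)$ with $\zeta=c^2/\theta$. We do not use these two identities again. For $\kappa=0$, (1.3) gives the classical Maxwellian and $S=\frac52+\log((2\pi\theta)^{3/2}/n)$.

The Euler equations for $V=(P,u,S)$, relativistic if $\kappa>0$ and classical if $\kappa=0$, are
$$\int\psi\,DM\,dp=0. \tag{1.4}$$

Fix $T>0$, $\ell\ge9$, an integer $N\ge8$, a constant state $\bar V=(\bar P,0,\bar S)$, and a global Maxwellian $J=n_MZ(T_M)^{-1}e^{-E/T_M}$. We use the hypotheses of [WX], for all large $c$ and with constants independent of $c$.

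- **(H1)** $V$ solves (1.4) on $[0,T]\times\mathbb R^3$, $P\ge C^{-1}$, and $V-\bar V$ is bounded in $C([0,T];H^N)$.
- **(H2)** Its Maxwellian satisfies $C^{-1}J\le M\le CJ^\alpha$ for some $\alpha\in(\frac12,1)$.

For functions of $p$ we use the Banach spaces $X$, $Y$ and the Hilbert space $L^2_M$ with norms
$$|G|_X=\sup_p\frac{\langle p\rangle^\ell|G|}{\sqrt J},\qquad |G|_Y=|G/\omega|_X,\qquad |G|_M^2=\int\frac{G^2}M\,dp .$$
For functions of $(x,p)$ put $\|G\|_X=\sup_x|G|_X$ and $\|G\|_M^2=\int|G|_M^2\,dx$, with $M$ taken at the same $(t,x)$ as $G$. We work with Borel representatives and true suprema. A *solution* of (1.1) has $\sup_t\|F\|_X<\infty$ and satisfies (1.1) integrated along characteristics.

The Hilbert coefficients are $F_0=M$ and, for $n\ge1$, the solutions of
$$DF_{n-1}=\sum_{i+j=n}Q(F_i,F_j),\qquad \int\psi\,DF_n\,dp=0. \tag{1.5}$$
Their initial moments $\int\psi F_n(0)\,dp$ are free. We take any that are bounded in $H^{N-2n}$ uniformly in $c$, for instance zero.

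### 1.2 Results

**Theorem 1.** *Assume (H1) and (H2). There are $c_0,\varepsilon_0,C>0$, independent of $c$ and $\varepsilon$, such that the following holds for $c_0\le c<\infty$ and $0<\varepsilon\le\varepsilon_0$.*

*(a) For $1\le n\le N/2-1$ the coefficient $F_n$ exists, and*
$$\sup_{t\le T}\big(\|F_n\|_X+\|F_n\|_M\big)\le C. \tag{1.6}$$

*(b) Fix $C_0>0$ and any $m\ge2$ such that $F_1,\dots,F_m$ satisfy (1.6). The constants may depend on these choices. Suppose that*
$$F(0)=\sum_{n=0}^m\varepsilon^nF_n(0)+\varepsilon^3F_R(0)\ge0,\qquad I_0:=\varepsilon^{3/2}\|F_R(0)\|_X+\|F_R(0)\|_M\le C_0 .$$
*Then (1.1) has a unique solution $F=\sum_{n=0}^m\varepsilon^nF_n+\varepsilon^3F_R$ on $[0,T]$. It is nonnegative, and*
$$\sup_{t\le T}\big(\varepsilon^{3/2}\|F_R\|_X+\|F_R\|_M\big)\le C(I_0+1), \tag{1.7}$$
$$\sup_{t\le T}\big(\|F-M\|_X+\|F-M\|_M\big)\le C\varepsilon. \tag{1.8}$$
*If $F(0)$ is $C^1$ in $x$ with $\|\nabla_xF(0)\|_X<\infty$, then $F$ is $C^1$ in $(t,x)$.*

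**Theorem 2.** *Let $V^\infty$ solve the classical Euler equations, with $V^\infty-\bar V\in C([0,T];H^N)$ and $\inf P^\infty>0$. Let $\mu$ be its Maxwellian. For large $c$, the relativistic Euler solution with the same initial data exists on $[0,T]$ and satisfies (H1). If it satisfies (H2), then for every $\delta_0>0$ the solutions of Theorem 1 obey*
$$\sup_{t\le T,\;x,\;p}e^{\delta_0|p|}\,|F-\mu|\le C_{\delta_0}(\varepsilon+c^{-2})\qquad\text{for }\varepsilon\le\varepsilon_0,\ c\ge c_0(\delta_0).$$

Theorem 1 with $m=5$ is [WX, Theorem 1.1], and Theorem 2 contains [WX, Theorem 1.5]. Two terms in their statement need a comment.

* They take a "smooth" flow with $N\ge10$, and their Proposition 5.1 bounds all derivatives of $F_1,\dots,F_5$. For data in $\bar V+H^\infty$, (H1) for one $N$ implies (H1) for every $N$, by (S2) below. So (a) covers these five coefficients, and $N=12$ is enough. With only ten or eleven derivatives, (b) holds with $m=4$ and gives both limits. It then also holds with $m=5$ whenever $F_5$ satisfies (1.6), a bound that their proof uses too.
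* They call the solution "classical" but assume no differentiability of $F_R(0)$. For such data the equation holds along characteristics. The last sentence of Theorem 1 covers differentiable data.

### 1.3 Previous work and what is new

Caflisch [Ca] justified the Hilbert expansion in the Newtonian case, and Guo, Jang and Jiang [GJJ] gave an $L^2$–$L^\infty$ proof. For fixed $c$, the relativistic Euler limit is due to Speck and Strain [SS]; see also Yang and Yu [YY]. For fixed $\varepsilon$, Newtonian limits were proved in [Cal, St1, COWX]. The joint limit is due to Wang and Xiao [WX], and theirs is the only proof of it that I know. Wang, Xiong and Zhang [WXZ] have since treated the Vlasov–Maxwell–Boltzmann system.

The contribution here is a simpler proof, based on three observations.

1. In the basis $(1,p,E)$ the Maxwellians and the fluid equations are smooth in $\kappa$ up to $\kappa=0$. The Newtonian limit is therefore a regular perturbation.
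2. Convexity of $E$ bounds the linearized kernel by a fixed convolution kernel. No decay in $|p|$ is needed, since the collision frequency supplies all the smallness.
3. Transport and collisions map $X$ to $Y$, and the inverse of the linearized operator maps $Y$ back to $X$. The whole expansion lives in these two spaces, which do not depend on $(t,x)$.

| Step | In [WX] | Here |
|---|---|---|
| Fluid equations | Bessel asymptotics and two symmetrizations (§3, §5.1) | One family of moment matrices |
| Kernel and collision frequency | Boosts, closed formulas, case analysis (Lemmas 4.1–4.6) | Lemmas 4 and 5, without cases |
| Uniform spectral gap | Kernel convergence rates and an explicit orthonormal basis (Lemmas 4.8–4.12, Appendix) | Dominated convergence |
| Hilbert coefficients | Moving weights and differentiated collision equations (§4.2, §5.2) | Smoothness of operator inversion |
| Sup bound | Double Duhamel expansion with four cases (Lemma 6.4) | Duhamel's formula and one interpolation |

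The proof also gives the rate $c^{-2}$, arbitrary $\delta_0$, and $N\ge8$. In [WX] the rate $c^{-3/2}$ is proved, and $c^{-2+\eta}$ for any $\eta>0$ is stated in a remark.

Several ideas are borrowed. The variables $\lambda$ below are the entropy variables of Godunov [Go] and Ruggeri–Strumia [RS]. Lemma 5 uses Carleman's order of integration [Car]; see [JS] for relativistic versions. Lemmas 6 and 7 follow Grad's compactness and splitting ideas [Gr], and [WX] also obtain the uniform gap by comparison with $c=\infty$. The two norms, the momentum splitting and the change of variables in Section 5 come from [GJJ].

### 1.4 Standard results used

**(S0)** [AC; CIP, §3.1] Let $\kappa=0$. A measurable, a.e. finite $\phi$ with $\phi(p)+\phi(q)=\phi(p')+\phi(q')$ $\pi$-a.e. is a.e. a linear combination of $1,p,|p|^2$.

Write $\partial_0=\partial_t$ and $\mathcal H^s=\bigcap_{j\le s}C^j([0,T];H^{s-j}(\mathbb R^3))$. For integers $s\ge2$ this is an algebra of bounded functions. We use the usual Sobolev product and composition estimates. We also use two facts about systems with symmetric matrices $A^0,\dots,A^3$ and $A^0\ge\delta>0$; see [Ka] and [Ma, Chapter 2].

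**(S1)** Let $r\ge3$ and $2\le s\le r$, and let $A^j,B$ be constants plus elements of $\mathcal H^r$. For $g\in\mathcal H^s$ and $U(0)\in H^s$, the system $\sum A^j\partial_jU+BU=g$ has a unique solution in $\mathcal H^s$, with norm bounded in terms of these data. Moreover
$$\|U(t)\|_{H^s}\le C\Big(\|U(0)\|_{H^s}+\int_0^t\|g\|_{H^s}\Big).$$

**(S2)** The system $\sum A^j(\lambda)\partial_j\lambda=0$, with smooth coefficients and data in $\bar\lambda+H^N$, has a unique local solution. It continues as long as $\lambda$ stays in a compact subset of the state space and $\nabla_x\lambda$ stays bounded. These bounds and the initial norm control $\|\lambda-\bar\lambda\|_{\mathcal H^N}$.

In both, the constants depend on the system only through $T$, $\delta$ and bounds on the coefficients.

Below, constants are independent of $\varepsilon$ and $c$ unless stated otherwise. We increase $c_0$ finitely many times.

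## 2. The fluid equations

Directly from the definitions,
$$\tfrac13|p|\min(|p|,c)\le E\le\tfrac12|p|^2,\qquad \tfrac12\min(|p|,c)\le|v|\le\min(|p|,c),\qquad 1\le\gamma_p\le\langle p\rangle, \tag{2.1}$$
$$\nabla v=\nabla^2E\ \text{ has eigenvalues }\ \gamma_p^{-1},\ \gamma_p^{-1},\ \gamma_p^{-3}. \tag{2.2}$$
So $E$ is strictly convex, and $v$ is injective and 1-Lipschitz.

Write the Maxwellian as $M_\lambda=e^{\lambda\cdot\psi}$, where
$$\lambda=\Big(\log\frac nZ-\frac{E(u)}\theta,\ \frac u\theta,\ -\frac{\gamma_u}\theta\Big)\in\Omega:=\mathbb R^4\times(-\infty,0).$$
By (2.1), $E\ge b|p|-3b^2$ whenever $c\ge3b>0$. All $\kappa$-derivatives of $E$ and $v$ are bounded by polynomials in $|p|$, uniformly for $\kappa\in[0,1]$. Hence, for every compact $\Lambda\subset\Omega$ and every $b>0$,
$$|\partial_{\lambda,\kappa}^kM_\lambda(p)|\le C_{k,b}\,e^{-b|p|}\qquad(k\ge0,\ \lambda\in\Lambda,\ c_0(\Lambda,b)\le c\le\infty). \tag{2.3}$$
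This applies to $J$ as well. Similarly, $Z$ is smooth in $(\theta,\kappa)\in(0,\infty)\times[0,1]$.

At fixed $P$, differentiating (1.3) gives
$$\partial_\theta S=\theta^{-1}+\theta^{-3}\operatorname{Var}(E)\ge\theta^{-1},$$
where the variance is taken for the density $Z^{-1}e^{-E/\theta}$. So $\theta\mapsto S$ is a diffeomorphism of $(0,\infty)$ onto $\mathbb R$. By the implicit function theorem, $\lambda$ is a smooth function of $(V,\kappa)$.

Conversely, if $\lambda=(a,b,-\beta)$, then $\theta=(\beta^2-\kappa|b|^2)^{-1/2}$ and $u=\theta b$. So $V$ is smooth in $(\lambda,\kappa)$ for $\lambda\in\Lambda$ and small $\kappa\ge0$.

With $v_0=1$, the Euler equations (1.4) read
$$\sum_{j=0}^3A^j(\lambda,\kappa)\,\partial_j\lambda=0,\qquad A^j=\int v_j\,\psi\otimes\psi\,M_\lambda\,dp. \tag{2.4}$$
The $A^j$ are symmetric, and by (2.3) they are smooth on $\Lambda\times[0,c_0^{-2}]$. The matrix $A^0$ is the Gram matrix of five linearly independent functions. By compactness it is uniformly positive definite.

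It follows that (H1) is equivalent to the following statement for the solution of (2.4): $\lambda$ takes values in a fixed compact convex set $\Lambda\subset\Omega$, and $\lambda-\bar\lambda$ is bounded in $\mathcal H^N$. Here $\bar\lambda$ corresponds to $\bar V$, and the time derivatives are bounded by means of (2.4).

**Proposition 3.** *Let $V^\infty$ be as in Theorem 2. For large $c$, the relativistic solution with initial value $V^\infty(0)$ exists on $[0,T]$ and satisfies (H1). Moreover $\sup_{t,x}|\lambda^c-\lambda^\infty|\le C\kappa$.*

*Proof.* Let $\Lambda\subset\Omega$ be a compact convex neighbourhood of the closure of the range of $\lambda^\infty$. Let $\lambda^c$ be the local solution from (S2), and put $d=(\lambda^c-\bar\lambda^c)-(\lambda^\infty-\bar\lambda^\infty)$. Smoothness in $\kappa$ gives
$$|\bar\lambda^c-\bar\lambda^\infty|+\|d(0)\|_{H^3}\le C\kappa .$$
Fix a small $\eta>0$ and take $c$ large. As long as $\|d\|_{H^3}\le\eta$, the function $\lambda^c$ stays in $\Lambda$ and has bounded gradient. By (S2) it continues with a uniform $\mathcal H^N$ bound. Also
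$$\sum_jA^j(\lambda^c,\kappa)\,\partial_jd=\sum_j\big[A^j(\lambda^\infty,0)-A^j(\lambda^c,\kappa)\big]\partial_j\lambda^\infty .$$
By the mean value formula, the right side has $H^3$ norm at most $C(\|d\|_{H^3}+\kappa)$. Then (S1) and Gronwall's inequality give $\|d\|_{H^3}\le C\kappa$. For large $c$ this is less than $\eta/2$, so the bounds persist up to time $T$. ∎

## 3. The collision operator

In this section functions depend on $p$ only, and $M=M_\lambda$ with $\lambda\in\Lambda$. Call $\lambda$ *admissible* if $M_\lambda$ satisfies the inequalities in (H2). Statements involving $J$, $X$ or $Y$ assume that $\lambda$ is admissible and $c<\infty$. The others hold for all $\lambda\in\Lambda$ and $c_0\le c\le\infty$.

Since $M\ge J/C$,
$$|G|/\sqrt M\le C\langle p\rangle^{-\ell}|G|_X,\qquad |\sqrt\omega\,G|_M\le C|G|_Y\le C|G|_X. \tag{3.1}$$
Both weights $w=M^{-1/2}$ and $w=\langle p\rangle^\ell J^{-1/2}$ satisfy
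$$wM+w^{-1}\le Ce^{-3|p|},\qquad w(p)\le Cw(p')w(q')e^{-3|q|}\quad\text{on }\operatorname{supp}\pi. \tag{3.2}$$
The first inequality follows from (2.3) and $\alpha>\frac12$. For the second, use (2.3) and the identity $M(p)M(q)=M(p')M(q')$, which also holds for $J$. The polynomial factor is harmless, because $E(p)\le E(p')+E(q')$ and convexity give $|p|\le2\max(|p'|,|q'|)$.

Write $LG=-2Q(M,G)=\nu G-KG$, where
$$\nu(p)=\int\sigma(p,q)M(q)\,dq,\qquad KG(p)=2\int G(p')M(q')\,d\pi_p-M(p)\int\sigma(p,q)G(q)\,dq .$$
The orthogonal projection in $L^2_M$ onto the span of the components of $\psi M$ is
$$\Pi G=M\,\psi\cdot(A^0)^{-1}\int\psi G\,dp .$$
The symmetries of $\pi$ show that $L$ is symmetric, that $L\Pi=\Pi L=0$, and that
$$\langle LG,G\rangle_M=\frac14\int M(p)M(q)\big[\phi(p)+\phi(q)-\phi(p')-\phi(q')\big]^2d\pi,\qquad\phi=G/M. \tag{3.3}$$

**Lemma 4.** *There is $\nu_0>0$ such that $\nu_0\,\omega\le\nu\le C\omega$. Moreover*
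$$|Q(B,G)|_Y\le C|B|_X|G|_X,\qquad |\langle Q(B,G),G\rangle_M|\le C|B|_X\,|\sqrt\omega\,G|_M^2. \tag{3.4}$$

*Proof.* We have $|v(p)\times v(q)|\le|v(p)-v(q)|\,|v(q)|$ and $1-\kappa|v(q)|^2=\gamma_q^{-2}$. So (1.2) gives
$$\gamma_q^{-1}|v(p)-v(q)|\le\frac{\sigma(p,q)}{2\pi}\le|v(p)-v(q)|\le\omega(p)\omega(q).$$
The upper bound on $\nu$ follows. For the lower bound, restrict to $|q|\le1$, where $M/\gamma_q\ge C^{-1}$. Pair $q$ with $-q$ and use $|a-b|+|a+b|\ge|a|+|b|$.

By (3.2), the integrand of $Q(B,G)$ times $\langle p\rangle^\ell J(p)^{-1/2}$ is bounded by $Ce^{-3|q|}|B|_X|G|_X$. This gives the first bound in (3.4). For the second, put $b=B/\sqrt M$ and $g=G/\sqrt M$. Then
$$\langle Q(B,G),G\rangle_M=\int\sqrt{M(q)}\,g(p)\Big[b(p')g(q')-\frac{b(p)g(q)+g(p)b(q)}2\Big]d\pi .$$
By Cauchy–Schwarz and the symmetries of $\pi$, its modulus is at most
$$2\Big(\iint\sigma\,M(q)g(p)^2\Big)^{1/2}\Big(\iint\sigma\,b(p)^2g(q)^2\Big)^{1/2}.$$
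Now use $\sigma\le2\pi\omega(p)\omega(q)$ and (3.1). ∎

The next lemma is the only kernel estimate we need. Put
$$k_*(z)=e^{-|z|}/|z|\in L^1(\mathbb R^3)\cap L^2(\mathbb R^3).$$

**Lemma 5.** *$K$ and $\Pi$ are integral operators. For both weights $w$, the kernel $k$ of either operator satisfies*
$$\frac{w(p)}{w(p')}\,|k(p,p')|\le Ck_*(p-p').$$
*For fixed $p\ne p'$, the kernel is continuous in $(\lambda,\kappa)$ at every point of $\Lambda\times\{0\}$.*

*Proof.* For $\Pi$ and for the second term of $K$, (3.2) bounds the weighted kernel by $C\langle p\rangle^2\langle p'\rangle^2e^{-3|p|-3|p'|}\le Ck_*(p-p')$. Continuity is clear.

For the first term of $K$, fix $z=p-p'\neq0$ and let $e=z/|z|$. Write $q=\xi+se$ with $\xi\perp e$. The conservation laws say
$$q'=q+z,\qquad E(q+z)-E(q)=E(p)-E(p'). \tag{3.5}$$
By (2.2), on the segment from $q$ to $q'$ we have $\nabla^2E\ge\langle q\rangle^{-3}\langle q'\rangle^{-3}$. Therefore
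$$\partial_s\big[E(q+z)-E(q)\big]=e\cdot\big(v(q')-v(q)\big)\ge|z|\,\langle q\rangle^{-3}\langle q'\rangle^{-3}.$$
So for each $\xi$, equation (3.5) has at most one root $s$. Integrating the energy delta in $s$ gives the kernel
$$2\int_{e^\perp}\frac{W\,M(q')}{e\cdot(v(q')-v(q))}\,d\xi .$$
The integrand is evaluated at the root, and is zero if there is none.

By (3.2), $w(p)M(q')/w(p')\le Ce^{-3|q|-3|q'|}$. Since $|q|+|q'|\ge|z|$ and $|q|\ge|\xi|$, the weighted integrand is at most
$$C|z|^{-1}e^{-2|q|-2|q'|}\le Ck_*(z)\,e^{-|\xi|}.$$
Integration in $\xi$ proves the bound.

As $\kappa\to0$, the function $s\mapsto E(q+z)-E(q)$ tends to $|z|s+|z|^2/2$ in $C^1_{\rm loc}$. So for each $\xi$ the root exists for small $\kappa$ and converges. Continuity follows by dominated convergence. ∎

By Young's and the Cauchy–Schwarz inequalities, both $K'=K$ and $K'=K-\Pi$ satisfy
$$|K'G|_X\le C|G|_X,\qquad|K'G|_M\le C|G|_M,\qquad|K'G(p)|\le C\sqrt{M(p)}\,|G|_M. \tag{3.6}$$
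If $|p|>r$ and $c\ge r$, then $\nu(p)\ge\nu_0r/2$. Fix $r$ large, take $c_0\ge r$, and let $K_>=\mathbf 1_{|p|>r}\,\nu^{-1}K'$. Then (3.6) gives
$$\nu^{-1}K'=K_>+K_<,\qquad \|K_>\|_{X\to X},\ \|K_>\|_{L^2_M\to L^2_M}\le\tfrac12,\qquad\|K_<\|_{L^2_M\to X}\le C. \tag{3.7}$$

**Lemma 6 (uniform gap).** *There is $\delta>0$ such that $\langle(L+\Pi)G,G\rangle_M\ge\delta\,|\sqrt\omega\,G|_M^2$. Consequently*
$$\langle LG,G\rangle_M\ge\delta\,|\sqrt\omega\,(G-\Pi G)|_M^2 .$$

*Proof.* Consider the self-adjoint operator
$$\mathcal T_{\lambda,\kappa}=(\nu M)^{-1/2}(K-\Pi)(M/\nu)^{1/2}$$
on the fixed space $L^2(\mathbb R^3)$. For $G=(M/\nu)^{1/2}g$, the form in question equals $\langle(I-\mathcal T_{\lambda,\kappa})g,g\rangle$. So we need a uniform positive lower bound on $I-\mathcal T_{\lambda,\kappa}$.

For any $r\ge1$, Lemmas 4 and 5 give
$$\|\mathbf 1_{|p|>r}\mathcal T_{\lambda,\kappa}\|\le C\min(r,c)^{-1/2}.$$
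The kernel of $\mathbf 1_{|p|\le r}\mathcal T_{\lambda,\kappa}$ is dominated by $C\mathbf 1_{|p|\le r}k_*(p-p')\in L^2(\mathbb R^6)$. It converges pointwise as $(\lambda,\kappa)\to(\lambda_0,0)$, by Lemma 5 and the continuity of $\nu$ and $M$ in the parameters. So this part converges in Hilbert–Schmidt norm. Since $r$ is arbitrary, $\mathcal T_{\lambda_0,0}$ is compact, and $\mathcal T_{\lambda,\kappa}\to\mathcal T_{\lambda_0,0}$ in operator norm.

At $\kappa=0$ the form $\langle LG,G\rangle_M+|\Pi G|_M^2$ is nonnegative. If it vanishes, (3.3) and (S0) give $G=\Pi G=0$. Thus $I-\mathcal T_{\lambda_0,0}$ is nonnegative and injective. By the Fredholm alternative it has a positive lower bound. Half of that bound persists near $(\lambda_0,0)$, and finitely many such neighbourhoods cover $\Lambda\times\{0\}$.

For the second inequality, apply the first to $G-\Pi G$. ∎

**Lemma 7.** *$L+\Pi:X\to Y$ is an isomorphism with uniformly bounded inverse.*

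*Proof.* Boundedness follows from Lemma 4 and (3.6). Let $G\in Y\subset L^2_M$. For finite $c$, the operator $L+\Pi$ is bounded on $L^2_M$, and it is coercive by Lemma 6. So $(L+\Pi)R=G$ has a unique solution $R\in L^2_M$, and $|R|_M\le C|G|_Y$.

By (3.7) with $K'=K-\Pi$,
$$R=(I-K_>)^{-1}\big(\nu^{-1}G+K_<R\big).$$
The bracket has $X$-norm at most $C|G|_Y$, and the Neumann series converges in both $L^2_M$ and $X$. Hence $|R|_X\le C|G|_Y$. ∎

## 4. The Hilbert coefficients: proof of Theorem 1(a)

Call a Banach-space-valued function of $\lambda$ *regular* if it is smooth near the admissible set, and each derivative, including that of order zero, is bounded on this set uniformly in $c$. The neighbourhood may depend on $c$.

By (H2) and $|\psi|\le C(1+E)$, there is a fixed $\eta>0$ with $|e^{\eta|\psi|}M_\lambda|_X\le C$ for admissible $\lambda$. Expanding $M_{\lambda+\lambda'}=e^{\lambda'\cdot\psi}M_\lambda$ in a power series shows that $M_\lambda$ and $\psi M_\lambda$ are regular with values in $X$. By (3.4), $L+\Pi$ is regular with values in the bounded operators $X\to Y$.

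Its inverse is then regular too. This follows from Lemma 7, the openness of the set of isomorphisms, and the formula $\partial(\mathcal B^{-1})=-\mathcal B^{-1}(\partial\mathcal B)\mathcal B^{-1}$.

For $2\le s\le N$, let $\mathcal C^s(X)$ consist of the finite sums
$$\sum_ia_i(t,x)\,\Phi_i(\lambda(t,x)),\qquad a_i\in\mathcal H^s,\quad\Phi_i\text{ regular with values in }X.$$
The number of terms and the norms of the $a_i$ must be bounded uniformly. Define $\mathcal C^s(Y)$ in the same way. Multiplication by $v_j$ maps $X$ to $Y$ with norm at most 1. So the chain rule, (3.4) and the Sobolev product estimates give
$$\begin{aligned}
Q&:\mathcal C^s(X)\times\mathcal C^s(X)\to\mathcal C^s(Y), &\qquad D&:\mathcal C^s(X)\to\mathcal C^{s-1}(Y)\quad(s\ge3),\\
(L+\Pi)^{-1}&:\mathcal C^s(Y)\to\mathcal C^s(X), &\qquad \textstyle\int\psi\,(\cdot)\,dp&:\mathcal C^s(Y)\to\mathcal H^s .
\end{aligned}$$
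If $G\in\mathcal C^2(X)$, then $|G|_X$ is bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$. The same holds with $Y$ in place of $X$.

We construct $F_n\in\mathcal C^{N-2n}(X)$ by induction on $n\ge1$, as long as $N-2n\ge2$. The first equation in (1.5) is
$$LF_n=G_n:=-DF_{n-1}+\sum_{i+j=n,\ i,j\ge1}Q(F_i,F_j).$$
Here $G_n\in\mathcal C^{N-2n+1}(Y)$ and $\Pi G_n=0$. For $n=1$ this follows from $DM=\sum_j v_j(\partial_j\lambda\cdot\psi)M$ and (1.4). For $n>1$ it follows from the induction hypothesis. Put
$$F_n^\perp=(L+\Pi)^{-1}G_n\in\mathcal C^{N-2n+1}(X).$$
Applying $\Pi$ to $(L+\Pi)F_n^\perp=G_n$ gives $\Pi F_n^\perp=0$, so $LF_n^\perp=G_n$. By Lemma 6, the general solution is $F_n=F_n^\perp+(U_n\cdot\psi)M$. The second equation in (1.5) becomes
$$\sum_{j=0}^3\partial_j\big(A^j(\lambda,\kappa)U_n\big)=-\int\psi\,DF_n^\perp\,dp\in\mathcal H^{N-2n},$$
with $A^0U_n$ prescribed at $t=0$. By (S1) it has a unique solution, bounded in $\mathcal H^{N-2n}$. This completes the induction, and (1.6) follows from (3.1). ∎

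## 5. The remainder: proof of Theorem 1(b)

### 5.1 Local solutions

In this subsection $c<\infty$ and $\varepsilon$ are fixed, and constants may depend on them. Since $\omega\le1+c$, the map $Q$ is bounded and bilinear on $X$.

Let $F(0)\ge0$ and $\|F(0)\|_X\le a$. Choose $b$ so that $\varepsilon^{-1}\int\sigma F\,dq\le b$ whenever $|F|_X\le2a$. Consider the map
$$F\mapsto e^{-bt}F(0,x-tv,p)+\int_0^te^{-b(t-s)}\big[bF+\varepsilon^{-1}Q(F,F)\big](s,x-(t-s)v,p)\,ds .$$
It preserves $\{F\ge0,\ \sup_t\|F\|_X\le2a\}$ and is a contraction there, for a time depending only on $a,c,\varepsilon$. This gives a nonnegative solution, which continues as long as $\|F\|_X$ stays bounded. Uniqueness follows from Gronwall's inequality.

For $C^1$ data, run the same contraction in the norm $\|F\|_X+\|\nabla_xF\|_X$, among functions with $F$ and $\nabla_xF$ continuous in $(t,x)$. The equation $D\nabla_xF=2\varepsilon^{-1}Q(F,\nabla_xF)$ is linear in $\nabla_xF$, so this norm stays bounded as long as $\|F\|_X$ does. The integral equation then shows that $\partial_tF$ is continuous.

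### 5.2 The uniform estimate

Three correctors suffice. Put $(\tilde F_1,\tilde F_2,\tilde F_3)=(F_1,F_2,F_3^\perp)$. These lie in $\mathcal C^3(X)$, since $N\ge8$. Write
$$F=M+\varepsilon\tilde F_1+\varepsilon^2\tilde F_2+\varepsilon^3\tilde F_3+\varepsilon^3R .$$
By (1.5),
$$DR+\varepsilon^{-1}LR=\mathcal S:=Q(B,R)+\Sigma, \tag{5.1}$$
where
$$B=2\sum_{i=1}^3\varepsilon^{i-1}\tilde F_i+\varepsilon^2R,\qquad \Sigma=-D\tilde F_3+\sum_{i,j\le3,\ i+j\ge4}\varepsilon^{i+j-4}Q(\tilde F_i,\tilde F_j)\in\mathcal C^2(Y).$$
Define
$$f=R/\sqrt M,\qquad\rho(t,x)=|R(t,x)|_M,\qquad h(t)=\sup_{s\le t}\|R(s)\|_X,\qquad y(t)=\sup_{s\le t}\|R(s)\|_M .$$

**Proposition 8.** *Let $\varepsilon$ be small. If the solution exists on $[0,t]\subset[0,T]$ and $\varepsilon^2h(t)\le1$, then*
$$\varepsilon^{3/2}h(t)+y(t)\le C\big(\varepsilon^{3/2}h(0)+y(0)+1\big).$$

*Proof.* The hypothesis gives $|B|_X\le C$. By (3.4), (3.1) and $\log M=\lambda\cdot\psi$,
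$$|\mathcal S|_Y\le C(1+h),\qquad|f|\le C\langle p\rangle^{-\ell}h,\qquad|D\log M|\le C|\nabla_{t,x}\lambda|\,\omega\langle p\rangle^2. \tag{5.2}$$
Both $|\nabla_{t,x}\lambda|$ and $|\Sigma|_Y$ are bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$.

*Step 1: the energy estimate.* Put $d=|\sqrt\omega\,(R-\Pi R)|_M$, and note that $|\Pi R|\le C\rho\langle p\rangle^2M$. By (5.1),
$$\int D(f^2)\,dp=-\frac2\varepsilon\langle LR,R\rangle_M+2\langle\mathcal S,R\rangle_M-\int f^2\,D\log M\,dp .$$
By Lemma 6, the first term is at most $-2\delta d^2/\varepsilon$. By (3.4), the second is at most $C(\rho^2+d^2+|\Sigma|_Y\rho)$.

In the third term, the region $\langle p\rangle\le\varepsilon^{-1/3}$ contributes at most $C(\rho^2+\varepsilon^{-2/3}d^2)$. By (5.2) and $\ell\ge9$, the rest contributes at most
$$C|\nabla_{t,x}\lambda|\,h\rho\,\Big(\int_{\langle p\rangle>\varepsilon^{-1/3}}\langle p\rangle^{-12}dp\Big)^{1/2}\le C\varepsilon^{3/2}|\nabla_{t,x}\lambda|\,h\rho .$$
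For small $\varepsilon$ the terms in $d^2$ are absorbed, so
$$\int D(f^2)\,dp\le C\big(\rho^2+|\Sigma|_Y^2+\varepsilon^3h^2|\nabla_{t,x}\lambda|^2\big).$$
Multiply by $\chi=e^{-\eta\langle x\rangle}$ with $0<\eta\le1/c$, so that $|D\chi|\le\chi$, and integrate in $(t,x)$. All integrals converge absolutely, by (5.1) and (5.2). Apply Gronwall's inequality and let $\eta\to0$. This shows that $y$ is finite and
$$y(t)^2\le C\Big(y(0)^2+1+\int_0^t\varepsilon^3h(s)^2ds\Big). \tag{5.3}$$

*Step 2: $\rho$ controls $h$.* Suppose that $\varepsilon Dg+\nu g=\nu g_1+g_2$. Duhamel's formula along characteristics gives
$$|g(t,x,p)|\le\sup_{x'}|g(0,x',p)|+\sup_{s\le t,\,x'}|g_1(s,x',p)|+\int_0^{t/\varepsilon}e^{-\nu_0\tau}|g_2|(t-\varepsilon\tau,x-\varepsilon\tau v,p)\,d\tau. \tag{5.4}$$
For the $g_1$ term we used $\int_0^t\varepsilon^{-1}\nu\exp(-\varepsilon^{-1}\int_s^t\nu)\,ds\le1$.

Write $h=h(t)$, $y=y(t)$, $\rho^*=\sup_{s\le t,\,x}\rho(s,x)$ and $a=h(0)+\varepsilon(1+h)$. Apply (5.4) with $g=R$, $g_1=\nu^{-1}(KR+\varepsilon\mathcal S)$ and $g_2=0$. By (3.7) and (5.2),
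$$h\le Ca+\tfrac12h+C\rho^*. \tag{5.5}$$

*Step 3: the geometric mean of $h$ and $y$ controls $\rho$.* Apply (5.4) with
$$g=f,\qquad g_1=\frac\varepsilon\nu\Big(\frac{\mathcal S}{\sqrt M}-\frac f2\,D\log M\Big),\qquad g_2=\frac{KR}{\sqrt M}.$$
By (5.2) and (3.1), the first two terms in (5.4) are at most $Ca\langle p\rangle^{2-\ell}$. By (3.6) and (3.1), we have both $|g_2|\le C\langle p\rangle^{-\ell}h$ and $|g_2|\le C\rho$. Hence
$$g_2^2\le C\langle p\rangle^{-\ell}h\rho .$$

By (2.2), the map $p\mapsto x-\varepsilon\tau v(p)$ is injective, and its Jacobian has modulus at least $(\varepsilon\tau)^3\langle p\rangle^{-5}$. So, for $s\le t$, Cauchy–Schwarz gives
$$\int\langle p\rangle^{-\ell}\rho(s,x-\varepsilon\tau v)\,dp\le C\Big(\int\langle p\rangle^{-5}\rho(s,x-\varepsilon\tau v)^2\,dp\Big)^{1/2}\le C(\varepsilon\tau)^{-3/2}y .$$
Take the $L^2_p$ norm of (5.4) and use Minkowski's inequality:
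$$\rho^*\le Ca+C\sqrt{hy}\int_0^\infty e^{-\nu_0\tau}(\varepsilon\tau)^{-3/4}d\tau\le Ca+C\sqrt{h\cdot\varepsilon^{-3/2}y}. \tag{5.6}$$

*Step 4: conclusion.* Insert (5.6) in (5.5) and use Young's inequality. For small $\varepsilon$ we obtain
$$h\le C\big(h(0)+\varepsilon+\varepsilon^{-3/2}y\big).$$
This holds at every time up to $t$. Together with (5.3) and Gronwall's inequality, it proves the proposition. ∎

### 5.3 End of the proof

The difference $F_R-R=F_3^\perp-\sum_{n=3}^m\varepsilon^{n-3}F_n$ is uniformly bounded in $\|\cdot\|_X$ and $\|\cdot\|_M$. Hence $\varepsilon^{3/2}h(0)+y(0)\le I_0+C$.

The function $h$ is continuous on the interval of existence. Indeed, for fixed $c$ and $\varepsilon$ the norm $\|DR\|_X$ is locally bounded in time, and free transport preserves $\|\cdot\|_X$.

At $t=0$, and by Proposition 8 as long as $\varepsilon^2h\le1$, we have
$$\varepsilon^2h\le C\varepsilon^{1/2}(C_0+1).$$
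Choose $\varepsilon_0$ so that the right side is at most $\frac12$. This choice does not involve $c$. By continuity and Section 5.1, the solution exists on $[0,T]$, and Proposition 8 holds there. This proves (1.7).

Finally, $F-M=\sum_{n=1}^m\varepsilon^nF_n+\varepsilon^3F_R$. So (1.6) and (1.7) give (1.8). ∎

## 6. Proof of Theorem 2

The first assertion is Proposition 3. By (1.8), and by (2.3) applied to $J$,
$$|F-M|\le C\varepsilon\sqrt J\le C\varepsilon\,e^{-\delta_0|p|}.$$
The functions $M$ and $\mu$ are the values of $e^{\lambda\cdot\psi}$ at the parameters $(\lambda^c,\kappa)$ and $(\lambda^\infty,0)$. The mean value theorem, (2.3) and Proposition 3 give
$$|M-\mu|\le C\big(|\lambda^c-\lambda^\infty|+\kappa\big)e^{-\delta_0|p|}\le Cc^{-2}e^{-\delta_0|p|}.$$
Adding the two bounds finishes the proof. ∎

**Optimality in $c$.** For the constant flow $V=\bar V$, the function $F=M$ solves (1.1) for every $\varepsilon$. Since $E=\frac12|p|^2-\frac\kappa8|p|^4+O(\kappa^2)$ for fixed $p$, the derivative $\partial_\kappa\log M$ at $\kappa=0$ is a polynomial with leading term $|p|^4/(8\theta)$. It is not zero, so $F-\mu$ has exact order $c^{-2}$.
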